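\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\grad}{\nabla}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Large Data Intermediate Asymptotics for Aggregation Equations in the Optimal Range of Diffusion Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
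We study when solutions of $u_t+\grad\cdot(u\grad\K\ast u)=\Delta u^m$ approach the self-similar spreading solution of $u_t=\Delta u^m$. For kernels decaying like $\abs{x}^{-s}$, $0<s<d$, we treat all $1\le m<1+s/d$, and for monotone integrable kernels all $1\le m<2$. Both ranges are optimal. No smallness is assumed: a bounded global solution either becomes self-similar or has nonzero stationary states among its local limits. In subcritical problems, the least mass of a stationary state is therefore the exact threshold below which all solutions spread. We also obtain $L^1$ convergence rates and show that they are sharp, up to a logarithm at one exponent.
\end{abstract}

\section{Introduction}
Patlak-Keller-Segel (PKS) models of chemotaxis, and many models of swarming, describe a population which diffuses while its members interact at a distance. We consider the Cauchy problem
\begin{equation}\label{def:ADD}
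u_t+\grad\cdot(u\grad\K\ast u)=\Delta u^m,\qquad u(0)=u_0\in L^1_+(\Real^d)\cap L^\infty(\Real^d),
\end{equation}
with $d\ge1$, $m\ge1$ and mass $M=\norm{u_0}_1>0$. Our question is the one of \emph{intermediate asymptotics}: which solutions resemble, for large $t$, the source solution $\U(t,x;M)$ of $u_t=\Delta u^m$, and how closely?

Our starting point is the work of Bedrossian \cite{B11}. For $m\le2-2/d$ and a class of radial attractive kernels, he proved that small solutions decay at the diffusive rate. He then used entropy methods to show that solutions with this decay converge to $\U$ in $L^1$ at an algebraic rate, provided the kernel is not Newtonian at infinity when $m=2-2/d$. For the Bessel potential and small data, see also \cite{LS06,LS07,MO}. In the critical case $m=2-2/d$, arbitrary mass was later allowed in \cite{B15} for sufficiently spread out data. Four matters are left unresolved in \cite{B11}: the behavior of large data, the behavior of small mass solutions when $\K\in L^1$ and $2-2/d<m<2$, decay up to the critical mass for kernels other than the Newtonian potential, and the sharpness of the rates for long range kernels.

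More is known when $m=1$. Following the small data results of \cite{CCS}, Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} proved convergence to the heat kernel for all data, assuming that $\K\in W^{1,\infty}$ and that $\grad\K$ and $\Delta\K$ are suitably integrable. Karch and Soga \cite{KS} recently replaced these integrability conditions by $\grad\K\in L^d$ and $\abs{x}\grad\K\in L^\infty$, and also treated singular repulsive kernels. The large data arguments for regular kernels rely on the free energy tending to $-\infty$, which does not happen when $m>1$. For the fully parabolic Keller-Segel system with linear diffusion and degradation, all bounded solutions were shown to behave like the heat kernel in \cite{NSU,NY}. For degenerate diffusion in one dimension, an alternative between spreading and convergence to a stationary state was observed numerically in \cite{BFH}, and decay without a rate was obtained for $m=2$ and weak kernels in \cite{DFJ}.

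Here we address the four matters above together. The exponent $2-2/d$ turns out to play no special role in the spreading regime. What matters is a single function $\eps(R)$, which compares the interaction with the diffusion for a density spread over a region of size $R$. Theorem \ref{thm:Decay} shows that if $\eps(R)\to0$ as $R\to\infty$, then any solution which is once small in $L^\infty$ decays at the diffusive rate. Since this criterion puts no restriction on the mass, it can be combined with energy dissipation to give a dichotomy for arbitrary bounded solutions, Theorem \ref{thm:Dich}. Theorems \ref{thm:IA} and \ref{thm:Lower} bound the distance to $\U$ from above and below in terms of $\eps$.

We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Real^d)$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of time and length-scale, and $f\approx g$ means $f\lesssim g\lesssim f$. Throughout,
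\[
b=\grad\K\ast u,\qquad \beta=\frac1{d(m-1)+2},\qquad \nu=d(2-m),\qquad \lambda(t)=(t/\beta)^\beta .
\]

\subsection{Statement of Results}
We always assume that $\K$ is even and that $\K$ and $\grad\K$ belong to $L^1+L^\infty$. Unless stated, $\K$ need not be radial or attractive.

\begin{definition}[Interaction Strength]
For an odd vector field $G\in L^1+L^\infty$ and $R>0$, let
\[
\Lambda_G(R)=\inf\set{\int\min(\abs{z},R)\abs{G_1(z)}dz+R^{d+1}\norm{G_2}_\infty\;:\;G=G_1+G_2,\ G_1\in L^1,\ G_2\in L^\infty}.
\]
We set $\Lambda=\Lambda_{\grad\K}$ and $\eps(R)=R^{-\nu}\Lambda(R)$.
\end{definition}

Passing to odd parts does not increase either term, so $G_1$ may be taken odd. The definition gives $\Lambda(R)\lesssim R$ for $R\le1$, as well as
\begin{equation}\label{ineq:doubling}
\Lambda(R)\le\Lambda(R')\le(R'/R)^{d+1}\Lambda(R)\quad(R\le R'),\qquad \Lambda_{AG(R\,\cdot)}(r)=AR^{-d-1}\Lambda_G(Rr)\quad(A>0).
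\end{equation}
In particular $\eps$ takes comparable values at comparable scales. The main examples follow.
\begin{itemize}
\item[\textbf{(E1)}] If $\int\abs{z}\abs{\grad\K}dz<\infty$, then $\Lambda\lesssim1$. This covers every radially monotone $\K\in L^1$, such as the Bessel potential. In this case we put $s=d$.
\item[\textbf{(E2)}] If $\abs{\grad\K(z)}\lesssim\abs{z}^{-1-s}$ for large $\abs z$, with $0<s<d$, then splitting at $\abs z=R$ gives $\Lambda(R)\lesssim R^{d-s}$ for $R\ge1$.
\item[\textbf{(E3)}] If $d\ge2$ and $\grad\K\in L^{d/(d-1),\infty}$, then splitting at the height $R^{1-d}$ gives $\Lambda(R)\lesssim R^2$. Hence $\eps(R)\to0$ as $R\to0$ if $m>2-2/d$.
\item[\textbf{(E4)}] If $m=1$ and $\grad\K\in L^d$, then $\eps(R)\to0$ both as $R\to0$ and as $R\to\infty$. To see this, split at the height $\delta/R$, use dominated convergence, and let $\delta\to0$. (For $d=1$ and $R\to\infty$, take $G_2=0$ instead.)
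\end{itemize}
In cases (E1) and (E2) we have, for $R\ge1$,
\begin{equation}\label{def:kappa}
\eps(R)\lesssim R^{-\kappa},\qquad\kappa:=s-d(m-1),
\end{equation}
and $\kappa>0$ exactly when $m<1+s/d$.

\begin{definition}[Solutions]
A \emph{weak solution} on $[0,T)$ is a nonnegative distributional solution $u\in C([0,T);L^1)$ of \eqref{def:ADD} such that $u\in L^\infty((0,T')\times\Real^d)$ and $u^m\in L^2(0,T';H^1)$ for all $T'<T$. It is \emph{dissipating} if $T=\infty$ and
\begin{equation}\label{ineq:LinftyDecay}
\norm{u(t)}_\infty\lesssim(1+t)^{-d\beta}.
\end{equation}
A \emph{stationary state} is a nonzero $\bar u\in L^1_+\cap L^\infty$ with $\grad\bar u^m=\bar u\,\grad\K\ast\bar u$ in the sense of distributions.
\end{definition}

Our results apply to every weak solution, and uniqueness is not used. For the admissible kernels of \cite{BRB,B11}, which include the Newtonian and Bessel potentials, weak solutions exist locally and continue as long as they remain bounded \cite{BRB,BR}. For $m=1$ see also \cite[Proposition 3.1]{KS}. In these cases the a priori bounds below imply global existence.

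The source solution is $\U(t,x;M)=\lambda^{-d}\theta_M(x/\lambda)$, where $\lambda=\lambda(t)$ and $\theta_M$ has mass $M$ and is given by
\[
\theta_M(\eta)=M(2\pi)^{-d/2}e^{-\abs\eta^2/2}\quad(m=1),\qquad
\theta_M(\eta)=\Big(C_M-\frac{m-1}{2m}\abs\eta^2\Big)_+^{\frac1{m-1}}\quad(m>1).
\]

\begin{theorem}[Decay Estimates]\label{thm:Decay}
Let $1\le m<2$. There are $c_0,C>0$, depending only on $d$ and $m$, such that the following hold for every weak solution of mass $M$ on $[0,T)$.
\begin{itemize}
\item[(i)] Suppose $M^{2-m}\limsup_{R\to\infty}\eps(R)<c_0$. There is $h_0=h_0(M,\K,d,m)>0$ such that, if $\norm{u(t_0)}_\infty\le h_0$ for some $t_0\in[0,T)$, then
\[
\norm{u(t)}_\infty\le C\min\big(\norm{u(t_0)}_\infty,\;M^{2\beta}(t-t_0)^{-d\beta}\big),\qquad t_0<t<T.
\]
If $M^{2-m}\sup_{R>0}\eps(R)\le c_0$, one may take $h_0=\infty$.
\item[(ii)] If $M^{2-m}\limsup_{R\to0}\eps(R)<c_0$, then $\sup_{t<T}\norm{u(t)}_\infty<\infty$.
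\end{itemize}
\end{theorem}

\begin{theorem}[Large Data Dichotomy]\label{thm:Dich}
Let $1\le m<2$ and suppose $\eps(R)\to0$ as $R\to\infty$. Let $u\in L^\infty((0,\infty)\times\Real^d)$ be a global weak solution. If $m=1$, assume also $\int\abs x^2u_0<\infty$. Then exactly one of the following occurs.
\begin{itemize}
\item[(a)] $u$ is dissipating.
\item[(b)] $m>1$, and every sequence $t_n\to\infty$ has a subsequence along which, for suitable $x_n\in\Real^d$, the functions $u(t_n,x_n+\cdot)$ converge locally uniformly to a stationary state of mass at most $M$.
\end{itemize}
\end{theorem}

To state the rates, define for $j=1,2$ and $\lambda\ge1$
\[
\rho_j(\lambda)=\lambda^{-j}\Big(1+\int_1^\lambda R^{j-1}\eps(R)\,dR\Big).
\]
These functions tend to zero as $\lambda\to\infty$ whenever $\eps$ does.

\begin{theorem}[Intermediate Asymptotics]\label{thm:IA}
Let $1\le m<2$ and suppose $\eps(R)\to0$ as $R\to\infty$. Let $u$ be dissipating, with $\int\abs x^2u_0<\infty$. Then for $t\ge1$ and $1\le p<\infty$,
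\begin{equation}\label{ineq:rate1}
t^{d\beta(1-1/p)}\norm{u(t)-\U(t;M)}_p\lesssim\rho_1(\lambda(t))^{1/p}.
\end{equation}
If $m=1$ and $x_0=M^{-1}\int xu_0$, then also
\begin{equation}\label{ineq:rate2}
\norm{u(t)-\U(t,\cdot-x_0;M)}_1\lesssim\rho_2(\lambda(t)).
\end{equation}
\end{theorem}

In particular, if \eqref{def:kappa} holds with $\kappa>0$, then for $t\ge2$,
\begin{equation}\label{ineq:powers}
\norm{u(t)-\U(t;M)}_1\lesssim
\begin{cases}
t^{-\beta\kappa},&\kappa<1,\\
t^{-\beta}\log t,&\kappa=1,\\
t^{-\beta},&\kappa>1.
\end{cases}
\end{equation}
For the converse, put $\omega(R)=\int_{\abs z\le R}\abs z\abs{\grad\K}dz$, and note that $\omega\lesssim\Lambda$ always. The reverse inequality holds for large $R$ if $\K\in L^1$ is nonzero and radially monotone, or if $\abs{\grad\K(z)}\approx\abs z^{-1-s}$ at infinity with $0<s<d$. In these two cases $\eps(R)\approx R^{-\kappa}$ for large $R$.

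\begin{theorem}[Lower Bound]\label{thm:Lower}
Let $m\ge1$ be arbitrary. Let $\K$ be radial and monotone, with $\Lambda(R)\lesssim\omega(R)$ for large $R$. Then every dissipating solution satisfies, for all large $t$,
\[
\sup_{t\le t'\le2t}\norm{u(t')-\U(t';M)}_1\gtrsim\min\big(1,\eps(\lambda(t))\big).
\]
\end{theorem}

Theorems \ref{thm:Decay} and \ref{thm:Dich} identify large classes of data to which Theorem \ref{thm:IA} applies.

\begin{corollary}[Sharp Mass Threshold]\label{cor:mass}
Let $1<m<2$ and suppose $\eps(R)\to0$ both as $R\to0$ and as $R\to\infty$. Let $M_*$ be the infimum of the masses of stationary states, with $M_*=\infty$ if there are none. Then $M_*>0$, and every global weak solution with $M<M_*$ is dissipating. If $M_*<\infty$, there is a stationary state of mass exactly $M_*$.

The hypotheses hold, all solutions are global, and $M_*<\infty$, whenever $d\ge2$, $2-2/d<m<2$ and $\K\in L^1$ is a nonzero admissible kernel.
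\end{corollary}

For $d\ge3$ let $\N$ and $\B$ denote the fundamental solutions of $-\Delta$ and $1-\Delta$. For $m=2-2/d$, the critical mass $M_c$ of \cite{BCL} is the largest constant for which
\begin{equation}\label{ineq:HLS}
\frac12\int v\,\N\ast v\le\frac d{d-2}\Big(\frac{\norm v_1}{M_c}\Big)^{2/d}\int v^m\qquad\text{for all }v\in L^1_+\cap L^m .
\end{equation}
It is shown in \cite{BRB} that for $\K=\B$ all solutions with $M<M_c$ are global and uniformly bounded, while for each $M>M_c$ some solution blows up.

\begin{corollary}[PKS Models]\label{cor:PKS}
Let $d\ge3$ and $\int\abs x^2u_0<\infty$.
\begin{itemize}
\item[(i)] If $\K=\B$, $m=2-2/d$ and $M<M_c$, then $u$ is dissipating and $\norm{u(t)-\U(t;M)}_1\lesssim t^{-1/d}$.
\item[(ii)] If $\K\in\set{\N,\B}$ and $1\le m<2d/(d+2)$, then every bounded global solution is dissipating and satisfies \eqref{ineq:powers}, with $s=d-2$ for $\N$ and $s=d$ for $\B$.
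\end{itemize}
\end{corollary}

\begin{remark}
The kernels in Theorem 2 of \cite{B11} satisfy (E1). Those in Theorem 3 of \cite{B11} satisfy (E2) with $s=\gamma-1\in[d-2,d-1]$, where $\gamma$ is the decay exponent of $\grad\K$. The $L^1$ rates obtained there are $t^{-\beta(1-\delta)}$ in the critical case of the first theorem and $t^{-\beta\min(1,\kappa-\delta)}$ in the second, for any $\delta>0$. Estimate \eqref{ineq:powers} removes these losses, or reduces them to a logarithm if $\kappa=1$. It also admits all $s>0$ and replaces the restriction $m\le2-2/d$ by $m<1+s/d$.
\end{remark}

\begin{remark}
Let $\K$ be as in Theorem \ref{thm:Lower}, with $\eps(R)\approx R^{-\kappa}$. If $\kappa\le0$, no dissipating solution converges to $\U$, so the range of $m$ is optimal. If $0<\kappa<1$, then no dissipating solution converges faster than $t^{-\beta\kappa}$, which confirms the near optimality suspected in \cite{B11}. If $\kappa>1$, the rate $t^{-\beta}$ cannot be improved for both a solution and its translate, since $\norm{\U(t,\cdot-x_1)-\U(t)}_1\approx t^{-\beta}$ for $x_1\ne0$ and large $t$. When $\kappa=1$ and $m=1$, estimate \eqref{ineq:rate2} removes the logarithm from \eqref{ineq:powers}. When $\kappa=1$ and $m>1$, we expect that it can be removed but have not proved this.
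\end{remark}

\begin{remark}
Let $m=1$. By (E4) and Theorems \ref{thm:Decay}--\ref{thm:IA}, all solutions with finite second moment converge to the heat kernel in $L^1$ if $\grad\K\in L^d$. The pointwise bounds on $\K$ and $\grad\K$ assumed in \cite{CGYZ} and \cite[Theorem 2.1]{KS} are not needed. For integrable kernels, the rates in \cite{CGYZ} are $t^{-1/4}$ for $d=1$ and $t^{-1/2}(\log t)^{1/2}$ for $d=2$, and it is asked there whether they can be improved, possibly under stronger assumptions on $\K$. Under (E1), estimate \eqref{ineq:rate2} gives the optimal $t^{-1/2}$ in every dimension. After centering, it gives $t^{-1}\log t$ for $d=2$ and $t^{-1}$ for $d\ge3$.
\end{remark}

\begin{remark}
In alternative (b) we claim only local convergence along subsequences. We do not describe the remaining mass, and we do not claim that $u$ converges to a single stationary state.
\end{remark}

\subsection{Outline of Proof}\label{sec:outline}
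The main new estimate is Lemma \ref{lem:key}. Because $\grad\K$ is odd, its integrable part acts on differences $u(x-z)-u(x)$. For $m<2$ these differences are controlled, with the weight that occurs in the $L^p$ identities, by differences of the power of $u$ whose gradient is dissipated. The interaction can therefore be absorbed by the degenerate diffusion at any scale where $\eps$ is small. We insert this estimate into the iteration of Moser and Alikakos \cite{Alikakos}, which is also the tool of \cite{B11}. The outcome is that $\norm u_\infty$ is halved on each diffusive time scale, which proves Theorem \ref{thm:Decay}.

A solution which is not dissipating thus stays above a fixed height. Theorem \ref{thm:Dich} follows by the classical compactness argument for gradient flows, applied near the maximum of $u$. It uses the entropy, the free energy and their dissipations,
\begin{gather*}
S(u)=\frac1{m-1}\int u^m\quad(m>1),\qquad S(u)=\int u\log u\quad(m=1),\qquad \F(u)=S(u)-\frac12\int u\,\K\ast u,\\
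J(u)=\int\frac{\abs{\grad u^m}^2}u=\Big(\frac{2m}{2m-1}\Big)^2\norm{\grad u^{m-1/2}}_2^2,\qquad D(u)=\int\frac{\abs{\grad u^m-ub}^2}u .
\end{gather*}
The quotients are taken to be zero where $u=0$. The identities for these quantities are justified for weak solutions in the Appendix. The compactness comes from the following result.

\begin{theorem}[Interior Continuity {\cite[Theorem A]{HZ}}]\label{thm:Holder}
Let $m\ge1$ and let $u$ be a bounded nonnegative weak solution of $u_t+\grad\cdot(ub)=\Delta u^m$ in $(-1,0]\times\set{\abs x<1}$, with $b$ bounded. Then $u$ is H\"older continuous in $(-\frac14,0]\times\set{\abs x<\frac12}$, with a modulus depending only on $d$, $m$ and the bounds on $u$ and $b$.
\end{theorem}

For the rates we follow \cite{CT,B11} and pass to self-similar variables. For $t\ge\beta$ put $\tau=\log\lambda(t)$ and $\theta(\tau,\eta)=\lambda^du(t,\lambda\eta)$. Then
\begin{equation}\label{eq:theta}
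\theta_\tau=\Delta\theta^m+\grad\cdot(\eta\theta)-\grad\cdot(\theta f),\qquad f=G_\lambda\ast\theta,\qquad G_\lambda(z)=\lambda^{1+d(m-1)}\grad\K(\lambda z).
\end{equation}
By \eqref{ineq:doubling}, $\Lambda_{G_\lambda}(1)=\eps(\lambda)$. If $u$ is dissipating, then $\theta$ is uniformly bounded. Define
\begin{gather}
H(\theta)=S(\theta)+\frac12\int\abs\eta^2\theta,\qquad H(\theta|\theta_M)=H(\theta)-H(\theta_M),\notag\\
I(\theta)=\int\frac{\abs{\grad\theta^m+\eta\theta}^2}\theta=J(\theta)-2d\int\theta^m+\int\abs\eta^2\theta.\label{def:I}
\end{gather}

\begin{theorem}[Generalized Logarithmic Sobolev and Csisz\'ar-Kullback Inequalities \cite{CT,CJMTU,DD}]\label{thm:LSI}
Let $1\le m<2$, and let $\theta\ge0$ be bounded, with mass $M$ and finite second moment. Then
\[
0\le2H(\theta|\theta_M)\le I(\theta),\qquad\norm{\theta-\theta_M}_1\le C(M,d,m)\,H(\theta|\theta_M)^{1/2}.
\]
\end{theorem}

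In \cite{B11} the drift $f$ is estimated in $L^\infty$. Lemma \ref{lem:key} instead bounds it in $L^2(\theta\,d\eta)$ by $\eps(\lambda)(1+I^{1/2})$. For integrable kernels this gains a full power of $\lambda$. Finally, Theorem \ref{thm:Lower} is obtained by testing \eqref{eq:theta} against one radial function.

\section{Decay Estimates}
In this section $1\le m<2$.

\begin{lemma}[Control of the drift]\label{lem:key}
Let $G\in L^1+L^\infty$ be odd, let $0\le v\le B$ have mass $M$, and let $k\ge m-1/2$. If $w=v^k\in H^1$, then for every $r>0$,
\[
\norm{v^{k+1-m}\,G\ast v}_2\le\Lambda_G(r)\Big[2B^{2-m}\Big(\norm{\grad w}_2+\frac2r\norm w_2\Big)+\frac M{r^{d+1}}\norm{v^{k+1-m}}_2\Big].
\]
\end{lemma}
\begin{proof}
Let $v_1,v_2\in[0,B]$ and $\mu=\max(v_1,v_2)>0$. For $\xi\in[0,1]$ we have $1-\xi^k\ge\min(1,k)(1-\xi)\ge\frac12(1-\xi)$. Hence $\abs{v_1-v_2}\le2\mu^{1-k}\abs{v_1^k-v_2^k}$. Since $k+1-m>0$ and $m<2$,
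\begin{equation}\label{ineq:pointwise}
v_1^{k+1-m}\abs{v_1-v_2}\le2\mu^{2-m}\abs{v_1^k-v_2^k}\le2B^{2-m}\abs{v_1^k-v_2^k}.
\end{equation}
Write $G=G_1+G_2$ with $G_1\in L^1$ odd. Then $\int G_1=0$, so
\[
G_1\ast v(x)=\int G_1(z)\big(v(x-z)-v(x)\big)dz .
\]
By \eqref{ineq:pointwise} and Minkowski's inequality,
\[
\norm{v^{k+1-m}G_1\ast v}_2\le2B^{2-m}\int\abs{G_1(z)}\,\norm{w(\cdot-z)-w}_2\,dz .
\]
Moreover,
\[
\norm{w(\cdot-z)-w}_2\le\min\big(\abs z\norm{\grad w}_2,\,2\norm w_2\big)\le\min(\abs z,r)\Big(\norm{\grad w}_2+\frac2r\norm w_2\Big).
\]
For the other part we use $\norm{G_2\ast v}_\infty\le M\norm{G_2}_\infty$. Adding the two bounds and taking the infimum over decompositions proves the lemma.
\end{proof}

Fix $a=\frac12\min(1,\nu)>0$. In the next lemma it is essential that $C_*$ does not depend on the a priori bound $B$.

\begin{lemma}[Control of $L^\infty$ at unit scale]\label{lem:Moser}
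There is $C_*=C_*(d,m)\ge1$ with the following property. Let $v$ be a weak solution of $v_t+\grad\cdot(v\,G\ast v)=\Delta v^m$ on $[0,T)$, with $G$ odd and $\norm v_1=1$. Suppose that for some $B\ge1$,
\[
v\le B,\qquad B^{2-m}\Lambda_G(r)\le r^a\quad\text{for }0<r\le1 .
\]
Then $\norm{v(t)}_\infty\le C_*$ for $1\le t<T$. If $\norm{v(0)}_\infty\le1$, this bound holds for $0\le t<T$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $d$ and $m$. For $p\ge2$ put
\[
k=\frac{p+m-1}2\ge1,\qquad w=v^k,\qquad y=\int v^p,\qquad X=1+\norm w_2^2 .
\]
The exponents $p$ and $2(k+1-m)=p+1-m$ lie in $[1,2k]$. Therefore $y\le X$ and $\norm{v^{k+1-m}}_2^2\le X$. By Lemma \ref{lem:identities},
\[
y'=\frac{p(p-1)}{k^2}\Big(-m\norm{\grad w}_2^2+k\int v^{k+1-m}\,\grad w\cdot G\ast v\Big),\qquad\frac12\le\frac{p(p-1)}{k^2}\le4 .
\]
Lemma \ref{lem:key} with $r=(8k)^{-1/a}$ gives
\[
k\norm{v^{k+1-m}G\ast v}_2\le2kr^a\norm{\grad w}_2+5kr^{-d-1}X^{1/2}=\frac14\norm{\grad w}_2+5k(8k)^{(d+1)/a}X^{1/2}.
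\]
By Young's inequality there is $N=N(d,m)$ such that
\begin{equation}\label{ineq:Lpevo}
y'\le-\frac14\norm{\grad w}_2^2+Cp^NX .
\end{equation}
We combine this with Nash's inequality, $\norm w_2^{2+4/d}\le C\norm{\grad w}_2^2\norm w_1^{4/d}$.

First take $p=2$, so that $2k-1=m$. H\"older's inequality and $\int v=1$ give $\norm w_1\le\norm w_2^{(m-1)/m}$. Hence $\norm{\grad w}_2^2\ge c\norm w_2^{2+4/(dm)}$. Since $X\ge y$, \eqref{ineq:Lpevo} implies $y'\le-cy^{1+2/(dm)}$ whenever $y$ exceeds a constant. Thus $\int v^2\le C$ for $t\ge1/2$.

Next let $p_0=2$ and $p_{j+1}=2p_j+1-m$, so that $2^j\le p_j\le2^{j+1}$. Put
\[
t_j=1-2^{-j-1},\qquad Y_j=\max\Big(1,\ \sup_{t_j\le t<T}\int v^{p_j}\Big).
\]
For $p=p_{j+1}$ we have $k=p_j$, and so $\norm w_1\le Y_j$ for $t\ge t_j$. If $X\ge2$, Nash's inequality gives $\norm{\grad w}_2^2\ge cX^{1+2/d}Y_j^{-4/d}$. By \eqref{ineq:Lpevo}, the function $z=y/Y_j^2$ therefore satisfies, for $t\ge t_j$,
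\begin{equation}\label{ineq:z}
z'\le-cz^{1+2/d}\qquad\text{whenever }z\ge C_1p^{Nd/2},
\end{equation}
where $C_1\ge2$ is a constant. It follows that $z(t)\le\max\big(C_1p^{Nd/2},C(t-t_j)^{-d/2}\big)$, and hence $Y_{j+1}\le C^{j+1}Y_j^2$. Since $\sum_j(j+1)2^{-j}<\infty$, the numbers $Y_j^{2^{-j}}$ are bounded by a constant $C_*$. For $t\ge1$ we obtain $\norm{v(t)}_{p_j}\le Y_j^{1/p_j}\le C_*$, and we let $j\to\infty$.

If $\norm{v(0)}_\infty\le1$, then $y(0)\le1$ for every $p$. The same differential inequalities then give $Y_0\le C$ and $Y_{j+1}\le C^{j+1}Y_j^2$ with all $t_j$ replaced by $0$.
\end{proof}

We now restore the scales. Let $c_0=(2C_*)^{m-2}$ and
\[
\sigma(R)=\sup_{0<r\le1}r^{-a}R^{-\nu}\Lambda(rR)=\sup_{0<r\le1}r^{\nu-a}\eps(rR).
\]
Then
\begin{equation}\label{ineq:sigma}
\sigma(R)\le\sup_{R'\le R}\eps(R'),\qquad\limsup_{R\to\infty}\sigma(R)\le\limsup_{R\to\infty}\eps(R).
\end{equation}
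The first inequality holds because $a<\nu$. For the second, fix $L$. The terms with $rR\ge L$ are at most $\sup_{R'\ge L}\eps(R')$. If $rR\le L$, then $\Lambda(rR)\le C_L(rR)^a$, so these terms are at most $C_LR^{a-\nu}$, which tends to zero.

To a height $h>0$ we associate the length $R_h=(M/h)^{1/d}$ and the time
\[
T_h=R_h^2h^{1-m}=M^{2/d}h^{-1/(d\beta)}.
\]
We call $h$ \emph{diffusive} if $M^{2-m}\sigma(R_h)\le c_0$.

\begin{lemma}[Control of $L^\infty$ at diffusive heights]\label{lem:height}
Let $u$ be a weak solution of mass $M$ on $[0,T)$, let $t_0\in[0,T)$, and let $h$ be diffusive.
\begin{itemize}
\item[(i)] If $u\le2C_*h$ for $t_0\le t<T$, then $u\le C_*h$ for $t_0+T_h\le t<T$.
\item[(ii)] If $\norm{u(t_0)}_\infty\le h$, then $u\le C_*h$ for $t_0\le t<T$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $v(t,x)=h^{-1}u(t_0+T_ht,R_hx)$ has unit mass. It solves the equation of Lemma \ref{lem:Moser} with $G=MR_hh^{1-m}\grad\K(R_h\,\cdot)$. By \eqref{ineq:doubling}, for $r\le1$,
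\[
\Lambda_G(r)=h^{2-m}\Lambda(R_hr)=M^{2-m}R_h^{-\nu}\Lambda(R_hr)\le c_0r^a .
\]
So Lemma \ref{lem:Moser} applies with $B=2C_*$ on any interval starting at $t_0$ on which $u\le2C_*h$. This proves (i).

For (ii), let $t_1$ be the supremum of the times $t$ such that $u\le C_*h$ on $[t_0,t]$, and suppose $t_1<T$. Continuity in $L^1$ gives $\norm{u(t_1)}_\infty\le C_*h$. By Lemma \ref{lem:short}, $u\le2C_*h$ on $[t_0,t_1+\delta)$ for some $\delta>0$. The last assertion of Lemma \ref{lem:Moser} improves this to $u\le C_*h$ on the same interval, contradicting the choice of $t_1$.
\end{proof}

\begin{proof}(Theorem \ref{thm:Decay}: \textbf{Decay Estimates})
Under the hypothesis of (i), \eqref{ineq:sigma} gives $h_0>0$ such that every $h\le h_0$ is diffusive. If $M^{2-m}\sup\eps\le c_0$, every height is diffusive. Put $h^{(n)}=2^{-n}\norm{u(t_0)}_\infty$ and
\[
t_n=t_0+\sum_{i=1}^nT_{h^{(i)}}\le t_0+CT_{h^{(n)}} .
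\]
Lemma \ref{lem:height}(ii) gives $u\le C_*h^{(0)}$ for $t\ge t_0$. By induction, Lemma \ref{lem:height}(i) gives $u\le C_*h^{(n)}$ for $t\ge t_n$. If $t_n\le t<t_{n+1}$, then $t-t_0\le CT_{h^{(n+1)}}$, that is, $h^{(n+1)}\le CM^{2\beta}(t-t_0)^{-d\beta}$. Since $\norm{u(t)}_\infty\le2C_*h^{(n+1)}$, this proves (i).

Under the hypothesis of (ii), all large heights are diffusive by \eqref{ineq:sigma}. We apply Lemma \ref{lem:height}(ii) at $t_0=0$ with such a height $h\ge\norm{u_0}_\infty$.
\end{proof}

\section{Large Data}
In this section $\eps(R)\to0$ as $R\to\infty$. We first note that no force comes from mass which escapes to infinity.

\begin{lemma}\label{lem:limit}
If $u_n$ is bounded in $L^1\cap L^\infty$ and $u_n\to\bar u$ pointwise, then $\grad\K\ast u_n\to\grad\K\ast\bar u$ pointwise and boundedly.
\end{lemma}
\begin{proof}
We have $R^{-d-1}\Lambda(R)\to0$. So for each $\delta>0$ we may write $\grad\K=G_1+G_2$ with $G_1\in L^1$ and $\norm{G_2}_\infty\le\delta$. The $G_1$ part converges by dominated convergence. The $G_2$ part is at most $\delta\sup_n\norm{u_n}_1$, both for $u_n$ and, by Fatou's lemma, for $\bar u$.
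\end{proof}

\begin{proof}(Theorem \ref{thm:Dich}: \textbf{Large Data Dichotomy})
The two alternatives clearly exclude each other. Suppose that $u$ is not dissipating. By Theorem \ref{thm:Decay}(i), $\norm{u(t)}_\infty>h_0$ for all $t$. Since $u$ is bounded in $L^1\cap L^\infty$, both $b$ and $\K\ast u$ are uniformly bounded. By Theorem \ref{thm:Holder}, $u$ is uniformly continuous on $[1,\infty)\times\Real^d$. Lemma \ref{lem:identities} gives $\F'=-D$.

If $m>1$, then $\F$ is bounded below and $\int_0^\infty D\,dt<\infty$. Hence every sequence $t_n\to\infty$ satisfies
\begin{equation}\label{eq:Dzero}
\int_{t_n}^{t_n+1}D\,dt\to0 .
\end{equation}
If $m=1$, the moment identity \eqref{eq:moment} and the bound on $b$ give $\int\abs x^2u\lesssim(1+t)^2$. Gaussians minimize $S$ for given mass and second moment, so $\F(u(t))\ge-C\log(2+t)$. Thus $\int_0^tD\lesssim\log(2+t)$, and \eqref{eq:Dzero} holds for some sequence $t_n\to\infty$.

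Given \eqref{eq:Dzero}, choose $x_n$ with $u(t_n,x_n)>h_0$ and set $u_n(t,x)=u(t_n+t,x_n+x)$. A subsequence converges locally uniformly on $[0,1]\times\Real^d$ to a function $\bar u$ with $\bar u(0,0)\ge h_0$ and $\int\bar u(t)\le M$. The fluxes $j_n=u_n\grad\K\ast u_n-\grad u_n^m$ satisfy
\[
\int_0^1\!\!\int\abs{j_n}\le\Big(M\int_{t_n}^{t_n+1}D\,dt\Big)^{1/2}\to0 .
\]
Since $\partial_tu_n=-\grad\cdot j_n$, the limit $\bar u$ is independent of time. By Lemma \ref{lem:limit}, $\grad\bar u^m=\bar u\grad\K\ast\bar u$. So $\bar u$ is a stationary state, which proves (b) when $m>1$.

When $m=1$, the stationary equation gives $\bar u=ce^{\K\ast\bar u}$ with $c>0$. As $\K\ast\bar u$ is bounded, this contradicts $\bar u\in L^1$. Hence $u$ is always dissipating in this case.
\end{proof}

\begin{proof}(Corollary \ref{cor:mass}: \textbf{Sharp Mass Threshold})
By Theorem \ref{thm:Decay}(ii), all solutions are uniformly bounded. If $M<M_*$, alternative (b) is impossible, so $u$ is dissipating.

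A stationary state $\bar u$ of mass $\bar M$ is a time-independent weak solution. By Lemma \ref{lem:height}(i), the height $\norm{\bar u}_\infty/(2C_*)$ cannot be diffusive. In other words,
\begin{equation}\label{ineq:notdiff}
\bar M^{2-m}\,\sigma\Big(\big(2C_*\bar M/\norm{\bar u}_\infty\big)^{1/d}\Big)>c_0 .
\end{equation}
By \eqref{ineq:sigma}, $\sigma$ is bounded and tends to zero at $0$ and at $\infty$. Its boundedness and \eqref{ineq:notdiff} give $M_*>0$.

Suppose $M_*<\infty$, and let $\bar u_n$ be stationary states whose masses tend to $M_*$. By \eqref{ineq:notdiff}, the norms $\norm{\bar u_n}_\infty$ stay in a compact subset of $(0,\infty)$. The stationary equation then shows that the functions $\bar u_n^m$ are uniformly Lipschitz. After translating each $\bar u_n$ so that its maximum is at the origin, a subsequence converges locally uniformly to a nonzero limit. By Lemma \ref{lem:limit} this limit is a stationary state. Its mass is at most $M_*$, hence equal to $M_*$.

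Finally, a nonzero admissible $\K\in L^1$ is radially nonincreasing, hence nonnegative, and satisfies (E1) and (E3) \cite[Lemma 1]{BRB}. So the hypotheses hold for $2-2/d<m<2$, and solutions are global by Theorem \ref{thm:Decay}(ii). Since $m<2$, we have $\F(u_0)<0$ when $u_0$ is a large multiple of a fixed bump function. The corresponding solution is not dissipating, because otherwise the nonincreasing function $\F(u(t))$ would tend to $0$. Theorem \ref{thm:Dich} then yields a stationary state, so $M_*<\infty$. (For the variational construction of large mass stationary states, see \cite{Lions,Bmin}.)
\end{proof}

\begin{proof}(Corollary \ref{cor:PKS}: \textbf{PKS Models})
In all cases \eqref{def:kappa} holds with $\kappa>0$ and the solution is bounded and global. By Theorems \ref{thm:Dich} and \ref{thm:IA}, it suffices to exclude stationary states of mass at most $M$ when $m>1$. We use the classical virial argument.

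Let $\Gamma_t$ be the heat kernel, so that $\N=\int_0^\infty\Gamma_t\,dt$ and $\B=\int_0^\infty e^{-t}\Gamma_t\,dt$. These formulas show that $-z\cdot\grad\B\le-z\cdot\grad\N$ and that $\abs z^{d-2}\B(z)$ is nonincreasing in $\abs z$. For both kernels, therefore,
\begin{equation}\label{ineq:Bessel}
0\le(d-2)\K\le-z\cdot\grad\K\le(d-2)\N .
\end{equation}
Let $\bar u$ be a stationary state. Test its equation against $x\chi(x/R)$, where $\chi$ is a smooth cutoff, symmetrize the nonlocal term, and let $R\to\infty$. The test fields are uniformly Lipschitz and $\abs z\abs{\grad\K}\in L^1+L^\infty$, so dominated convergence gives
\begin{equation}\label{eq:virial}
d\int\bar u^m=-\frac12\iint(x-y)\cdot\grad\K(x-y)\,\bar u(x)\bar u(y)\,dxdy .
\end{equation}
In case (i), \eqref{ineq:Bessel} and \eqref{ineq:HLS} bound the right side by $d(\norm{\bar u}_1/M_c)^{2/d}\int\bar u^m$. Hence $\norm{\bar u}_1\ge M_c>M$. Here $\kappa=2$ and $\beta=1/d$, which gives the stated rate.

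In case (ii), the function $\frac m{m-1}\bar u^{m-1}-\K\ast\bar u$ is constant on each component of $\set{\bar u>0}$. The infimum of $\bar u$ on the component is zero and $\K\ast\bar u\ge0$, so this constant is nonpositive. With \eqref{ineq:Bessel} and \eqref{eq:virial} we obtain
\[
\frac m{m-1}\int\bar u^m\le\int\bar u\,\K\ast\bar u\le\frac{2d}{d-2}\int\bar u^m ,
\]
which forces $m\ge2d/(d+2)$.
\end{proof}

\section{Convergence Rates}
\begin{proof}(Theorem \ref{thm:IA}: \textbf{Intermediate Asymptotics})
We use the variables of \S\ref{sec:outline} and abbreviate $\eps=\eps(e^\tau)$. Since $\theta$ is bounded in $L^1\cap L^\infty$, \eqref{def:I} gives $J(\theta)\le I(\theta)+C$. Lemma \ref{lem:key} with $k=m-1/2$ and $r=1$ then yields
\begin{equation}\label{ineq:f}
\Big(\int\theta\abs f^2\Big)^{1/2}\le C_1\eps\,\big(1+I^{1/2}\big).
\end{equation}
Rescaling \eqref{eq:moment} and \eqref{eq:S} and using the Cauchy-Schwarz inequality, we find
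\begin{equation}\label{ineq:H}
\frac d{d\tau}H(\theta|\theta_M)=-I+\int(\grad\theta^m+\eta\theta)\cdot f\le-(1-C_1\eps)I+C_1\eps I^{1/2}.
\end{equation}
Choose $\tau_0\ge1$ such that $C_1\eps\le1/4$ for $\tau\ge\tau_0$. For these $\tau$ the right side of \eqref{ineq:H} is at most $-I/2+1$. By Theorem \ref{thm:LSI}, the function $g=(2H(\theta|\theta_M))^{1/2}$ is therefore bounded, and
\begin{equation}\label{ineq:Iavg}
\int_\tau^{\tau+1}I\,d\tau'\lesssim1\qquad(\tau\ge\tau_0).
\end{equation}

Let $\rho(\tau)=\rho_1(e^\tau)$. Then $\rho'=-\rho+\eps$, and $\eps\lesssim\rho$ for $\tau\ge\tau_0$ by \eqref{ineq:doubling}. Choose $A$ so large that $g(\tau_0)\le A\rho(\tau_0)$ and, for $\tau\ge\tau_0$,
\[
C_1\eps\le A\rho,\qquad C_1(1+g)\le A .
\]
The function $\xi\mapsto-(1-C_1\eps)\xi^2+C_1\eps\xi$ is decreasing for $\xi\ge C_1\eps$. On the open set $\set{g>A\rho}$ we have $I^{1/2}\ge g\ge C_1\eps$, so we may replace $I^{1/2}$ by $g$ in \eqref{ineq:H}. Dividing by $g$ gives
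\[
g'\le-g+C_1(1+g)\eps\le-g+A\eps,\qquad\text{and so}\qquad(g-A\rho)'\le-(g-A\rho)<0 .
\]
Consequently $g\le A\rho$ for all $\tau\ge\tau_0$. Theorem \ref{thm:LSI} gives \eqref{ineq:rate1} for $p=1$, the bound being trivial on bounded time intervals. The other values of $p$ follow by interpolation with \eqref{ineq:LinftyDecay}.

Now let $m=1$, so that $\lambda=(2t)^{1/2}$. We use the cancellation of first moments, as is classical for the heat equation \cite{DZ}. The bound on $H(\theta)$ controls $\int\abs\eta^2\theta$, which means that $\int\abs x^2u\lesssim1+t$. The quantity $\iint u\abs b^2dxdt$ is invariant under the change of variables. So by \eqref{ineq:f}, \eqref{ineq:Iavg} and \eqref{ineq:doubling}, for large $t$,
\begin{equation}\label{ineq:Q}
Q(t):=\int_{t/2}^t\!\int u\abs b^2\lesssim\eps(\lambda(t))^2 .
\end{equation}
Let $\phi\in C_c^\infty$ with $\abs\phi\le1$, and put $\psi(t')=e^{(t-t')\Delta}\phi$. Testing \eqref{def:ADD} against $\psi$ gives
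\begin{equation}\label{eq:dual}
\int\phi\,\big(u(t)-\U(t,\cdot-x_0;M)\big)=\int\big(\psi(0,x)-\psi(0,x_0)\big)u_0\,dx+\int_0^t\!\!\int ub\cdot\grad\psi .
\end{equation}
For $t'\le t/2$ we have $\norm{D^2\psi(t')}_\infty\lesssim1/t$. By Taylor's formula and the choice of $x_0$, the first term on the right is $O(1/t)$.

Since $\grad\K$ is odd, $\int ub\,dx=0$. We may therefore subtract $\grad\psi(t',0)$ from $\grad\psi$ and obtain
\[
\Big|\int_0^{t/2}\!\!\int ub\cdot\grad\psi\Big|\lesssim\frac1t\int_0^{t/2}\!\!\int\abs xu\abs b\lesssim\frac1t\Big(1+\int_1^{\lambda(t)}R\,\eps(R)\,dR\Big)\lesssim\rho_2(\lambda(t)).
\]
For the middle inequality, each dyadic interval $[t'/2,t']$ with $t'$ large contributes at most $Ct'\eps(\lambda(t'))$, by Cauchy-Schwarz and \eqref{ineq:Q}. These contributions are summed using \eqref{ineq:doubling}.

On $[t/2,t]$ we test against $\psi^2$, which gives
\[
\frac d{dt'}\int\psi^2u=2\int u\abs{\grad\psi}^2+2\int u\psi\,b\cdot\grad\psi\ge\int u\abs{\grad\psi}^2-\int u\abs b^2 .
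\]
Hence $\int_{t/2}^t\int u\abs{\grad\psi}^2\le M+Q$, and
\[
\Big|\int_{t/2}^t\!\int ub\cdot\grad\psi\Big|\le Q^{1/2}(M+Q)^{1/2}\lesssim\eps(\lambda(t))\lesssim\rho_2(\lambda(t)).
\]
Taking the supremum over $\phi$ in \eqref{eq:dual} proves \eqref{ineq:rate2}.
\end{proof}

\section{Lower Bounds}
\begin{proof}(Theorem \ref{thm:Lower}: \textbf{Lower Bound})
Fix a nonzero, radially nonincreasing $\phi\in C_c^\infty$ supported in $\set{\theta_M>0}$. Define
\[
q_\lambda(\theta)=\int\theta\,\grad\phi\cdot G_\lambda\ast\theta=\frac12\iint\big(\grad\phi(x)-\grad\phi(y)\big)\cdot G_\lambda(x-y)\,\theta(x)\theta(y)\,dxdy .
\]
The kernel in the double integral is symmetric. So $q_\lambda(\theta)-q_\lambda(\theta_M)$ is the same integral with $\theta(x)\theta(y)$ replaced by $(\theta-\theta_M)(x)\,(\theta+\theta_M)(y)$. We have $\abs{\grad\phi(x)-\grad\phi(y)}\lesssim\min(\abs{x-y},1)$, and $\theta+\theta_M$ is bounded in $L^1\cap L^\infty$. Decomposing $G_\lambda$ as in the definition of $\Lambda_{G_\lambda}(1)$ therefore gives
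\begin{equation}\label{ineq:qdiff}
\abs{q_\lambda(\theta)-q_\lambda(\theta_M)}\lesssim\eps(\lambda)\norm{\theta-\theta_M}_1 .
\end{equation}

Next we bound $q_\lambda(\theta_M)$ from below. Write $\theta_M\grad\phi=\grad\Phi$, where $\Phi\in C_c^\infty$ is radially nonincreasing, and let $P=\Phi\ast\theta_M$. Then $q_\lambda(\theta_M)=\int G_\lambda\cdot\grad P$. The function $P$ is smooth, and it is radially nonincreasing because $\Phi$ and $\theta_M$ are. Moreover,
\[
\Delta P(0)=-\int\theta_M\,\grad\phi\cdot\grad\theta_M<0 .
\]
Hence $\abs{\grad P(z)}\gtrsim\abs z$ on some ball $\abs z\le r_0$. Since $\K$ is radial and monotone, $G_\lambda\cdot\grad P$ has one sign, independent of $z$ and $\lambda$. For large $\lambda$, the hypothesis $\Lambda\lesssim\omega$ and \eqref{ineq:doubling} give
\begin{equation}\label{ineq:qlow}
\abs{q_\lambda(\theta_M)}\gtrsim\int_{\abs z\le r_0}\abs z\abs{G_\lambda}=\lambda^{-\nu}\omega(r_0\lambda)\gtrsim\eps(\lambda).
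\end{equation}

The interval $[t,2t]$ corresponds to $[\tau,\tau+\beta\log2]$. Let $\delta$ be the supremum of $\norm{\theta-\theta_M}_1$ over this interval. Testing \eqref{eq:theta} against $\phi$ and using $\grad\theta_M^m+\eta\theta_M=0$, we obtain
\[
\frac d{d\tau}\int\phi\,(\theta-\theta_M)=\int\Delta\phi\,(\theta^m-\theta_M^m)-\int\eta\cdot\grad\phi\,(\theta-\theta_M)+q_\lambda(\theta).
\]
Integrate over the interval. As $\theta$ is bounded, every term except the last is $O(\delta)$. By \eqref{ineq:qdiff}, \eqref{ineq:qlow} and \eqref{ineq:doubling},
\[
\eps(\lambda(t))\lesssim\big(1+\eps(\lambda(t))\big)\,\delta ,
\]
which is the claim.
\end{proof}

\section{Appendix}
We collect two standard facts, in the form needed for our class of solutions. They use only that the drift $b$ is bounded on $[0,T']\times\Real^d$ for $T'<T$, and, for the free energy, that $\K$ is even.

Put $j=ub-\grad u^m\in L^2((0,T')\times\Real^d)$, so that $u_t=-\grad\cdot j$. We use the chain rule of Alt and Luckhaus \cite[Lemma 1.5]{AL}. If $\Phi(0)=\Phi'(0)=0$ and $\Phi'(\xi)$ is a nondecreasing, locally Lipschitz function of $\xi^m$, then
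\begin{equation}\label{eq:chain}
\int\Phi(u(t_2))-\int\Phi(u(t_1))=\int_{t_1}^{t_2}\!\!\int j\cdot\grad\Phi'(u).
\end{equation}

\begin{lemma}[Identities for weak solutions]\label{lem:identities}
Let $1\le m<2$. Weak solutions conserve mass and satisfy the following identities in integrated form, with all terms locally integrable in time. For $p\ge2$, $k=(p+m-1)/2$ and $w=u^k$,
\begin{equation}\label{eq:Lp}
\frac d{dt}\int u^p=\frac{p(p-1)}{k^2}\Big(-m\norm{\grad w}_2^2+k\int u^{k+1-m}\,\grad w\cdot b\Big).
\end{equation}
If $\int\abs x^2u_0<\infty$, then
\begin{equation}\label{eq:moment}
\frac d{dt}\,\frac12\int\abs x^2u=d\int u^m+\int u\,x\cdot b .
\end{equation}
If $m>1$ or $\int\abs x^2u_0<\infty$, then
\begin{equation}\label{eq:S}
\frac d{dt}S(u)=-J(u)+\int\grad u^m\cdot b,\qquad\frac d{dt}\F(u)=-D(u).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth cutoff. Testing against $\chi(x/R)$ and letting $R\to\infty$ gives conservation of mass. The functions $\phi_R=\abs x^2\chi(x/R)^2$ satisfy $\abs{\Delta\phi_R}\lesssim1$ and $\abs{\grad\phi_R}^2\lesssim\phi_R$ uniformly in $R$. Gr\"onwall's inequality then bounds the second moment, and \eqref{eq:moment} follows by dominated convergence.

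Let $p\ge m$ with $p>1$, and apply \eqref{eq:chain} with $\Phi'(\xi)=p(\xi^{p-1}-\delta^{p-1})_+$. The right side is that of \eqref{eq:Lp}, restricted to $\set{u>\delta}$. By Young's inequality, the drift term is at most half of the dissipation plus $C\norm b_\infty^2\iint u^{p+1-m}$, which is finite because $p+1-m\ge1$. The dissipation is thus bounded uniformly in $\delta$. Letting $\delta\to0$ gives \eqref{eq:Lp}, and the case $p=m>1$ is the identity for $S$.

For $m=1$ take $\Phi'(\xi)=(\log(\xi/\delta))_+$ with $\delta<1$, and add the conserved quantity $\log\delta\int u$. The resulting integrand is dominated by $u\abs{\log u}+u$, which is integrable by the moment bound, and it converges to $u\log u-u$. The same argument applies.

In both cases $J$ is locally integrable in time, so $j\in L^1((0,T')\times\Real^d)$. Let $\zeta$ be an even mollifier. Then $\zeta\ast u\in W^{1,1}(0,T';L^1\cap L^\infty)$, and
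\[
\frac d{dt}\,\frac12\int(\zeta\ast u)\,\K\ast(\zeta\ast u)=\int j\cdot(\zeta\ast\zeta\ast b).
\]
As $b$ is bounded and continuous in $x$, we may remove the mollifier and obtain $\frac d{dt}\frac12\int u\,\K\ast u=\int j\cdot b$. Subtracting this from the identity for $S$ gives $\F'=-D$.
\end{proof}

\begin{lemma}[Short time bound]\label{lem:short}
If $t_1<T$ and $\norm{u(t_1)}_\infty\le h$, then $u\le2h$ on $[t_1,t_1+\delta)$ for some $\delta>0$.
\end{lemma}
\begin{proof}
Fix $T'\in(t_1,T)$ and let $\delta<T'-t_1$. For $\ell\ge h$ let $z=(u-\ell)_+$, and let $\mu(\ell)$ be the measure of $\set{u>\ell}$ in $(t_1,t_1+\delta)\times\Real^d$. By \eqref{eq:chain},
\[
\frac12\frac d{dt}\norm z_2^2+mh^{m-1}\norm{\grad z}_2^2\le\norm{ub}_\infty\int\abs{\grad z}.
\]
Since $z(t_1)=0$, this gives $\sup_t\norm z_2^2+\iint\abs{\grad z}^2\le C\mu(\ell)$, with $C$ independent of $\ell$ and $\delta$. The Gagliardo-Nirenberg inequality then yields $\iint z^{2+4/d}\le C\mu(\ell)^{1+2/d}$. Therefore
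\[
(\ell'-\ell)^{2+4/d}\mu(\ell')\le C\mu(\ell)^{1+2/d},\qquad\ell'>\ell\ge h .
\]
By Stampacchia's lemma \cite[Lemme 4.1]{St}, $\mu(\ell)=0$ for $\ell\ge h+C\mu(h)^{1/(d+2)}$. Since $\mu(h)\le\delta M/h$, it suffices to take $\delta$ small.
\end{proof}

\end{document}
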